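\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3.2cm]{geometry}
\usepackage[colorlinks=true,linkcolor=magenta,citecolor=cyan]{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title{A short proof for almost colour-balanced spanning forests}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
Suppose that half of the edges of $K_n$ are red and half are blue, and let $F$ be a forest on $n$ vertices with maximum degree $\Delta$.
Hollom, Mond and Portier proved that in some copy of $F$ the numbers of red and blue edges differ by at most $\Delta/2+18$.
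We give a short, self-contained proof of the stronger bound $\Delta/2+7$.
The same proof gives the bound $7$ for all $\Delta\le n/4$, and a brief extra argument gives the exact bound $(\Delta-1)/2$, conjectured by Mohr, Pardey and Rautenbach, for all $\Delta\ge 35$.
\end{abstract}


\section{Introduction}
\label{sec:intro}

How evenly can the two colours of a red-blue complete graph be spread over a copy of a given graph?
Ramsey theory and graph discrepancy look for copies in which one colour dominates; for spanning trees, see Erd\H{o}s, F\"uredi, Loebl and S\'os~\cite{EFLS}.
This paper concerns the opposite aim, that of finding a copy of a spanning forest in which neither colour dominates.

Write $+1$ for red and $-1$ for blue, so that a colouring is a map $c\colon E(K_n)\to\{-1,+1\}$.
The \emph{sum} of a subgraph $H$ is $c(H)=\sum_{e\in E(H)}c(e)$, its \emph{imbalance} is $|c(H)|$, and the colouring is \emph{balanced} if $c(K_n)=0$.
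Under a balanced colouring there is always a spanning path of imbalance at most $1$~\cite{CHLZ} and, when $4$ divides $n$, a perfect matching of imbalance $0$~\cite{EMR,KS}.
Spanning stars behave differently.
Mohr, Pardey and Rautenbach~\cite{MPR} showed that one of them has imbalance at most $\frac12 n-1$, and that this is sharp when $4$ divides $n$.
They proposed that stars are the worst case.

\begin{conjecture}[\cite{MPR}]
\label{conj:MPR}
Under any balanced colouring of $K_n$, every $n$-vertex forest of maximum degree $\Delta$ has a copy of imbalance at most $\frac12(\Delta-1)$.
\end{conjecture}

The bound $2\Delta$ follows from work of Caro and Yuster~\cite{CY}.
It was lowered to $\Delta+1$ in~\cite{MPR}, and then to $(\frac34+\varepsilon)\Delta+C_\varepsilon$ by Pardey and Rautenbach~\cite{PR}.
Hollom, Mond and Portier~\cite[Theorem~1.2]{HMP} reached $\frac12\Delta+18$, which is optimal apart from the additive constant and is, to our knowledge, the best bound so far.
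We give a much shorter proof of their theorem, in the following stronger form, where $(x)_+=\max\{x,0\}$.

\begin{theorem}
\label{thm:main}
Under any balanced colouring $c$ of $K_n$, every $n$-vertex forest $F$ of maximum degree $\Delta$ has a copy $F'$ with
\begin{equation}
\label{eq:main}
    |c(F')|\le 7+\min\left\{\tfrac12\Delta,\ \left(\Delta-\tfrac14 n\right)_+\right\}.
\end{equation}
\end{theorem}

In particular, the imbalance can be made at most $7$ whenever $\Delta\le\frac14 n$.
This improves on the bound $(1+o(1))\frac4\eta$, obtained in~\cite[Corollary~1.4]{HMP} for $15\le\Delta\le(\frac14-\eta)n$.
Theorem~\ref{thm:main} also contains the refined estimate of that paper.

\begin{corollary}[{\cite[Theorem~1.3]{HMP}}]
\label{cor:refined}
The copy $F'$ in Theorem~\ref{thm:main} satisfies $|c(F')|\le\frac12\Delta+9$ and, if $15<\Delta<\frac12 n$, also
\begin{equation}
\label{eq:refined}
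    |c(F')|\le \tfrac12\left(\Delta-\tfrac14 n+3\right)+\sqrt{\tfrac14\left(\Delta-\tfrac14 n+1\right)^2+4n}.
\end{equation}
\end{corollary}

As observed in~\cite{HMP}, Conjecture~\ref{conj:MPR} fails for parity reasons when $F$ is a path of even order.
Our method shows that it can fail only for small $\Delta$.
The few additional lines are in Appendix~\ref{app:exact}, and are not needed for Theorem~\ref{thm:main}.

\begin{theorem}
\label{thm:exact}
Conjecture~\ref{conj:MPR} holds whenever $\Delta\ge35$.
\end{theorem}

Several ingredients of our proof are borrowed.
Exchanging a vertex with a leaf goes back to~\cite{MPR}.
From~\cite{HMP} we take the idea of a minimal set of vertices whose images fix the sign of the sum, the greedy placement of neighbours around a vertex that sees both colours often, and the use of averaging when one vertex of $F$ dominates.
In~\cite{HMP}, the sign-fixing set consists of vertices above a degree threshold and is mapped into a prescribed part of $K_n$.
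That proof then needs two interpolation arguments, an optimisation of the threshold, and a separate case analysis for $\Delta\ge\frac12 n$.
The new step here is to drop both restrictions on the set.
Minimality and a single exchange then bound the degree of \emph{every} vertex of the set from below, and adding up these bounds shows that the set has at most three vertices.
This replaces the interpolations and the optimisation, and treats all values of $\Delta$ together.

There is also related work with more than two colours.
Hollom~\cite{Hollom} considered perfect matchings, and Banerjee and Hollom~\cite{BH} considered $H$-factors.
Hogan, Scott and Tsarev~\cite{HST} treated general spanning subgraphs, and obtained an error of $O(\Delta r^2)$ for forests and $r$ colours.


\subsection{Notation and terminology}
\label{subsec:notation}

We write $V=V(K_n)$, and $\deg_R(x)$ and $\deg_B(x)$ for the numbers of red and blue edges at $x\in V$.
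For $M\subseteq V(F)$, the number of neighbours of $v$ in $M$ is $\deg_M(v)$.
An \emph{embedding} is a bijection $f\colon V(F)\to V$.
Under $f$, an edge $uv$ of $F$ receives the colour of $f(u)f(v)$, and $c(f)$ is the sum of these colours.
We call $f$ \emph{positive} or \emph{negative} according to the sign of $c(f)$.
Throughout, $c$ is balanced, $F$ and $\Delta$ are as in Theorem~\ref{thm:main}, and
\[
    \beta=\min_f|c(f)|
\]
is the quantity to be bounded.


\section{Preliminaries}
\label{sec:preliminaries}

Suppose that $\beta>0$, so that every embedding is positive or negative.
The following is the unrestricted version of~\cite[Definition~2.2]{HMP}.

\begin{definition}
\label{def:sign-fixing}
A set $M\subseteq V(F)$ is \emph{sign-fixing} if any two embeddings that agree on $M$ have the same sign.
\end{definition}

Any set of $n-1$ vertices is sign-fixing, since their images determine the embedding.
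The empty set is not: a uniformly random embedding has expected sum $0$, so both signs occur.

We need one fact about the colouring.
Its case $Z=\varnothing$ is the result on stars from~\cite{MPR}, and variants appear in~\cite{PR} and~\cite[Lemma~2.4]{HMP}.
We count the same edges as in the latter.

\begin{lemma}
\label{lem:vertex}
Let $n\ge2$, and let $Z\subsetneq V$ have size $z$.
Then some $x\in V\setminus Z$ has more than $\frac14(n-1)-\frac32 z$ neighbours of each colour in $V\setminus Z$.
\end{lemma}

\begin{proof}
We may assume that $z\le\frac13 n$, as otherwise the bound is negative.
If the lemma fails, then every vertex outside $Z$ meets at most $r=\frac14(n-1)-\frac12 z$ edges of some colour in $K_n$.
By symmetry, there is a set of $a=\lceil\frac12(n-z)\rceil$ vertices, each of blue degree at most $r$.
Note that $\frac13 n\le a<n$ and $n-a-1<\frac12(n-1+z)$.
Hence the number of blue edges is at most
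\[
    ar+\binom{n-a}{2}
    <ar+\frac{(n-a)(n-1+z)}{4}
    =\frac{n(n-1)}{4}-\frac{z(3a-n)}{4}
    \le\frac12\binom n2,
\]
which is impossible in a balanced colouring.
\end{proof}


\section{Embedding the forest}
\label{sec:forest}

Theorem~\ref{thm:main} is immediate if $\beta\le7$, so we assume that $\beta\ge8$.
Fix a vertex $w$ of $F$ of degree at most $1$, and let $M$ be a minimal sign-fixing subset of $V(F)\setminus\{w\}$.
Put
\[
    k=|M|\ge1 \qquad\text{and}\qquad t=\left(\tfrac14 n-\tfrac32 k\right)_+.
\]
We first show that the vertices of $M$ have large degree, and then deduce that there are few of them.

\begin{lemma}
\label{lem:exchange}
Every $v\in M$ satisfies $\beta-1\le\max\{\deg_M(v),\ \deg_F(v)-t\}$.
\end{lemma}

\begin{proof}
By minimality, some injection $g\colon M\setminus\{v\}\to V$ extends both to a positive and to a negative embedding.
Let $Z$ be its image, so that $|Z|=k-1$.
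As $M$ is sign-fixing, for each $x\in V\setminus Z$ all extensions of $g$ that send $v$ to $x$ have the same sign.
Call this the sign of $x$.
By the choice of $g$, both signs occur in $V\setminus Z$.

Lemma~\ref{lem:vertex} gives $x\in V\setminus Z$ with more than $\frac14 n-\frac32 k+1$ neighbours of each colour outside $Z$.
Exchanging the colours if necessary, assume that $x$ is positive, and choose a negative $y\in V\setminus Z$.
Then $x$ has at least $t$ blue neighbours outside $Z\cup\{y\}$.

Extend $g$ to an embedding $f$ as follows.
Send $v$ to $x$ and $w$ to $y$.
Send as many as possible of the neighbours of $v$ outside $M\cup\{w\}$ to blue neighbours of $x$ outside $Z\cup\{y\}$, and place all other vertices arbitrarily.
Let $f'$ be obtained from $f$ by exchanging the images of $v$ and $w$.
Then $f$ is positive and $f'$ is negative, so $c(f)-c(f')\ge2\beta$.
Thus at least $\beta$ edges of $F$ are red under $f$ and blue under $f'$.

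Each of these edges meets $v$ or $w$.
At most one meets $w$, and at most $\deg_M(v)$ join $v$ to $M$.
By construction, at most $(\deg_F(v)-\deg_M(v)-t)_+$ of the remaining edges at $v$ are red under $f$.
Therefore
\[
    \beta-1\le\deg_M(v)+\bigl(\deg_F(v)-\deg_M(v)-t\bigr)_+=\max\{\deg_M(v),\ \deg_F(v)-t\}.\qedhere
\]
\end{proof}

\begin{lemma}
\label{lem:three}
We have $k\le3$.
\end{lemma}

\begin{proof}
Since $F$ and $F[M]$ are forests,
\begin{equation}
\label{eq:degree-sum}
    \sum_{v\in M}\deg_F(v)\le |E(F)|+|E(F[M])|\le n+k-2.
\end{equation}
By Lemma~\ref{lem:exchange}, every $v\in M$ has $\deg_F(v)\ge7$, and those with $\deg_M(v)\le3$ have $\deg_F(v)\ge7+t$.
If $k\ge4$, then at least four vertices are of the latter kind, because a forest with a vertex of degree at least $4$ has at least four leaves.
The sum in~\eqref{eq:degree-sum} is then at least $7k+4t\ge n+k$, a contradiction.
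\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $d=\min_{v\in M}\deg_F(v)$, so that $7\le d\le\Delta$.
By Lemma~\ref{lem:three}, every $v\in M$ has $\deg_M(v)\le2<\beta-1$.
Lemma~\ref{lem:exchange} therefore gives
\begin{equation}
\label{eq:key}
    \beta\le d-\tfrac14 n+\tfrac32 k+1\le d-\tfrac14 n+\tfrac{11}{2}.
\end{equation}
In particular $\beta\le 7+(\Delta-\frac14 n)_+$, and it remains to show that $\beta\le7+\frac12\Delta$.

If $k\ge2$, then~\eqref{eq:degree-sum} gives $d\le 1+\frac{n-2}{k}\le\frac12 n$.
Hence $d-\frac14 n\le\frac12 d$, and we are done by~\eqref{eq:key}.

If $k=1$, write $M=\{v\}$.
By Lemma~\ref{lem:vertex} with $Z=\varnothing$, there is a vertex $x$ for which $D=\deg_R(x)-\deg_B(x)$ satisfies $|D|<\frac12(n-1)$.
Note that $c(K_n-x)=-D$, and that the forest $F-v$ has $m\le n-2$ edges.
If $f$ is uniformly random among the embeddings that send $v$ to $x$, then
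\[
    \mathbb E[c(f)]=d\cdot\frac{D}{n-1}-m\cdot\frac{D}{\binom{n-1}{2}}=\frac{D}{n-1}\left(d-\frac{2m}{n-2}\right),
\]
and the last factor lies in $[d-2,d]\subseteq(0,\Delta]$.
All of these embeddings have the same sign, so
\begin{equation}
\label{eq:one}
    \beta\le\bigl|\mathbb E[c(f)]\bigr|<\tfrac12\Delta,
\end{equation}
which completes the proof.
\end{proof}

The corollary is a matter of comparing the two bounds.

\begin{proof}[Proof of Corollary~\ref{cor:refined}]
The first assertion is immediate from~\eqref{eq:main}.
For the second, put $u=\frac12(\Delta-\frac14 n+1)$.
As $15<\Delta<\frac12 n$, we have $n\ge33$ and $2|u|\le\frac14 n+1$, so $(|u|+6)^2\le u^2+\frac32 n+42\le u^2+4n$.
The right-hand side of~\eqref{eq:refined} is thus
\[
    1+u+\sqrt{u^2+4n}\ge 7+u+|u|\ge 7+\left(\Delta-\tfrac14 n\right)_+.\qedhere
\]
\end{proof}


\section{Concluding remarks and further work}
\label{sec:conclusion}

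Theorem~\ref{thm:exact} leaves Conjecture~\ref{conj:MPR} undecided only for finitely many values of $\Delta$.
We have not tried to optimise the constants $7$ and $35$, and it would be interesting to know exactly which values of $\Delta$ are exceptional.

One may also ask how far beyond $\Delta=\frac14 n$ the imbalance stays bounded.
A colouring used by Caro, Hansberg and Montejano~\cite{CHM} shows that there is little room.
For infinitely many $n$, given by a Pell equation, there is an integer $s=(1-1/\sqrt2+o(1))n$ with $\binom{n-s}{2}=\frac12\binom n2$.
Choose a set $S$ of $s$ vertices, colour the edges meeting $S$ red, and colour the rest blue.
This colouring is balanced.
For $s\le\Delta<n-2s$, let $F$ be the vertex-disjoint union of a star with $\Delta$ edges, a matching with $s$ edges, and isolated vertices.
A copy of $F$ with the centre of the star in $S$ has at least $\Delta$ red edges, and any other copy has at most $s$ red edges.
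As $F$ has $\Delta+s$ edges, every copy has imbalance at least $\Delta-s$.
So the constant $\frac14$ in~\eqref{eq:main} cannot be raised above $1-1/\sqrt2\approx0.293$.

\begin{question}
\label{qu:threshold}
Is $\beta$ bounded by an absolute constant whenever $\Delta\le(1-1/\sqrt2)n$?
\end{question}


\appendix

\section{Appendix: Proof of Theorem~\ref{thm:exact}}
\label{app:exact}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
Since $\beta$ and $\Delta$ are integers, it suffices to show that $\beta<\frac12\Delta$.
We may assume that $\beta\ge8$, and we take $M$, $k$ and $d$ as in Section~\ref{sec:forest}.
The case $k=1$ is~\eqref{eq:one}.
If $k=3$, then $n\ge3d-1$ by~\eqref{eq:degree-sum}, so~\eqref{eq:key} gives $\beta\le\frac14(d+23)<\frac12\Delta$.

Now let $k=2$, so that $d\le\lfloor n/2\rfloor$ by~\eqref{eq:degree-sum}.
The average degree in each colour is $\frac12(n-1)$, so there are distinct $x,y\in V$ with $\deg_R(x)\ge\lfloor n/2\rfloor$ and $\deg_B(y)\ge\lfloor n/2\rfloor$.
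Map $M$ onto $\{x,y\}$.
All extensions of this map have the same sign, and by symmetry we may assume that they are positive.
The vertex sent to $y$ has at least $d-1$ neighbours outside $M$, and $y$ has at least $d-1$ blue neighbours other than $x$.
Some extension therefore has at least $d-1$ blue edges, whence
\[
    \beta\le(n-1)-2(d-1)=n-2d+1.
\]
On the other hand, \eqref{eq:key} gives $4\beta\le4d-n+16$.
Adding these inequalities, and using $\Delta\ge35$, we obtain $5\beta\le2d+17\le2\Delta+17<\frac52\Delta$.
\end{proof}

\end{document}
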